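\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A short proof that cop-win graphs for a faster robber are hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short and self-contained proof of the theorem of Chalopin, Chepoi, Papasoglu, and Pecatte that $(s,s')^*$-dismantlable graphs with $s'<s$ are Gromov hyperbolic. We obtain the four-point condition directly, by comparing weighted lengths of walks, without planar fillings or slim triangles. The proof gives the constant $\delta=16s'\lceil\frac{s+s'}{s-s'}\rceil$, which is less than half of the original one, and it needs only the weaker assumption of $(s,s')$-dismantlability. In particular, if one cop of speed $s'$ captures a robber of speed $s$ on a finite graph and $s-s'=\Omega(s)$, then this graph is $O(s)$-hyperbolic.
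\end{abstract}

\maketitle

\section{Introduction}

In the game of Nowakowski and Winkler \cite{NW} and Quilliot \cite{Qu}, a cop and a robber take turns moving on a finite graph, and the cop wins by reaching the vertex of the robber. Chalopin, Chepoi, Nisse, and Vax\`es \cite{CCNV} studied the version in which a move of the cop follows a path of length at most $s'$, and a move of the robber follows a path of length at most $s$ that avoids the cop. They characterized the cop-win graphs of this game by an elimination order, called an $(s,s')$-dismantling. They also showed that finite $\delta$-hyperbolic graphs are cop-win for $s=2r$ and $s'=r+2\delta$, and asked whether, conversely, the hyperbolicity of a cop-win graph with $s'<s$ is bounded in terms of $s$.

Chalopin, Chepoi, Papasoglu, and Pecatte \cite{CCPP} answered this question. Their main result \cite[Theorem 3]{CCPP} concerns the stronger notion of $(s,s')^*$-dismantlability: for $0<s'<s$, a finite or infinite graph with this property is $\delta_0$-hyperbolic, where
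\begin{equation}\label{eq:old}
\delta_0=16(s+s')\left\lceil\frac{s+s'}{s-s'}\right\rceil+\frac12 .
\end{equation}
They first shortcut loops to construct planar fillings of linear area. Then, refining the proof in \cite[III.H.2.9]{BH} of a theorem of Gromov \cite{Gr}, they cut a hexagon or a quadrilateral out of a triangle that is not slim and count, layer by layer, the faces of its fillings. Finally, an inequality of Soto \cite{So} leads from slim triangles to the four-point condition. More recently, hyperbolicity was characterized by a different, coarse version of the game \cite{AK,EGG}.

In this note, we prove their theorem with a smaller constant and under the weaker hypothesis of $(s,s')$-dismantlability. We give the vertices weights that decay exponentially with the distance from a base point. An induction on the length of loops shows that a geodesic weighs at most three times as much as any walk joining its ends. If the four-point condition fails, then for a suitable base point one side of a geodesic quadrilateral is too heavy compared with the other three. No result from the literature is used in the proof.

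Several ideas are borrowed. Shortcutting a loop at its largest vertex, and iterating as in Dehn's algorithm, comes from \cite[Lemma 1 and Proposition 5]{CCPP}. The weights are those of Floyd \cite{Fl}, Gromov \cite{Gr}, and Bonk, Heinonen, and Koskela \cite{BHK}. Our Proposition~\ref{prop:GH} is an inequality of Gehring--Hayman type. Such an inequality is derived \emph{from} hyperbolicity in \cite[Theorem 5.1]{BHK}, and Balogh and Buckley \cite{BB} used one, together with a separation condition, to prove hyperbolicity of quasihyperbolic metrics. The cost in our induction contains a discrete integral $\int w\,dg$ of Lipschitz functions, as in the theory of metric currents \cite{AmKi}, which Wenger \cite{We} applied to hyperbolicity. What we add is the observation that shortcuts do not increase this cost, so that the Gehring--Hayman inequality follows directly from the dismantling.

\section{Preliminaries}

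\subsection{Graphs}
Throughout, $G=(V,E)$ is a connected simple graph, possibly infinite and with infinite degrees, and $d$ is its shortest-path distance. We write $B_r(v,G)$, or just $B_r(v)$, for the set of vertices at distance at most $r$ from $v$. The set $B_r(v,G-\{u\})$ consists of the vertices that can be reached from $v$ in at most $r$ steps without visiting $u$.

A \emph{walk} of \emph{length} $\ell(W)=n\ge 0$ is a sequence $W=(v_0,\ldots,v_n)$ in which consecutive vertices are adjacent. It is a \emph{geodesic} if $d(v_0,v_n)=n$ and a \emph{loop} if $v_n=v_0$. Loops are considered up to cyclic shift, and a \emph{subwalk} of a loop $c$ consists of at most $\ell(c)$ cyclically consecutive steps of $c$.

\subsection{$\delta$-Hyperbolicity}
The graph $G$ is \emph{$\delta$-hyperbolic} if it satisfies the \emph{four-point condition}
\[
d(a,x)+d(b,y)\le\max\{d(a,b)+d(x,y),\ d(a,y)+d(b,x)\}+2\delta
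\]
for all $a,b,x,y\in V$. The \emph{Gromov product}
\[
(x|y)_p=\tfrac12\bigl(d(p,x)+d(p,y)-d(x,y)\bigr)
\]
is a multiple of $\frac12$, and $0\le (x|y)_p\le d(p,x)$ by the triangle inequality.

\subsection{Cop-win graphs and dismantlability}
Let $s$ and $s'$ be positive integers. For a well-order $\preceq$ of $V$, put $X_v=\{x\in V: x\preceq v\}$. A vertex $u\prec v$ \emph{eliminates} $v$ if
\[
B_s(v,G-\{u\})\cap X_v\subseteq B_{s'}(u,G).
\]
The graph $G$ is \emph{$(s,s')$-dismantlable} if, for some well-order, every vertex except the least one is eliminated by some vertex. Replacing $B_s(v,G-\{u\})$ by the larger set $B_s(v,G)$ defines the \emph{$(s,s')^*$-dismantlable} graphs, which are therefore $(s,s')$-dismantlable. The following link with the game is needed only for Corollary~\ref{cor:game}.

\begin{theorem}[\cite{CCNV}]\label{thm:game}
Let $s'\le s$. A cop of speed $s'$ wins against a robber of speed $s$ on a finite graph $G$ if and only if $G$ is $(s,s')$-dismantlable.
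\end{theorem}

\section{Main result}

The next theorem contains \cite[Theorem 3]{CCPP}, because its hypothesis is weaker and its constant is smaller than \eqref{eq:old}.

\begin{theorem}\label{thm:main}
Let $0<s'<s$. Every $(s,s')$-dismantlable graph $G$, and hence every $(s,s')^*$-dismantlable graph, is $\delta$-hyperbolic with
\[
\delta=16s'\left\lceil\frac{s+s'}{s-s'}\right\rceil\le\frac{32ss'}{s-s'}.
\]
\end{theorem}

We fix $G$ and its dismantling order. This order is used only in the following lemma.

\begin{lemma}\label{lem:shortcut}
For every loop $c$ of positive length there are a subwalk $P$ of $c$ of positive length, a walk $P'$ with the same first and last vertices as $P$, and a vertex $u$, such that $P$ and $P'$ lie in $B_{s'}(u)$ and $\ell(P')\le\frac{s'}{s}\ell(P)$.
\end{lemma}

\begin{proof}
Let $v$ be the largest vertex of $c$. It is not the least vertex of $G$, so some vertex $u$ eliminates it. From one occurrence of $v$, follow $c$ in each of the two directions, stopping at $u$ or after $s$ steps, whichever comes first. This gives walks $P_1,P_2$ of positive length, ending at vertices $x_1,x_2$. Every vertex of $P_i$ other than $u$ belongs to $B_s(v,G-\{u\})\cap X_v$, so $P_i$ lies in $B_{s'}(u)$. Since $x_i=u$ or $\ell(P_i)=s$, we also have $d(x_i,u)\le\frac{s'}{s}\ell(P_i)$.

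If $\ell(P_1)+\ell(P_2)\ge\ell(c)$, then $P_1$ and $P_2$ cover $c$, and we take $P=c$ and $P'$ of length $0$. Otherwise $P_1$ and $P_2$ together form a subwalk $P$ of $c$, and we obtain $P'$ by joining its ends $x_1,x_2$ to $u$ by geodesics.
\end{proof}

Now we introduce the weights. Let $M=\lceil\frac{s+s'}{s-s'}\rceil\ge2$, and define $q\in(0,1)$ by $q^{-s'}=1+\frac1{3M}$. Given a base vertex $p$, the \emph{weights} of a vertex $v$ and of a walk $W=(v_0,\ldots,v_n)$ are
\[
w(v)=q^{d(p,v)}\qquad\text{and}\qquad w(W)=\sum_{i=0}^{n-1}w(v_i).
\]
If $d(u,v)\le s'$, then $q^{s'}\le w(v)/w(u)\le q^{-s'}$, and hence
\begin{equation}\label{eq:slow}
|w(v)-w(u)|\le\frac{w(u)}{3M}.
\end{equation}

\begin{proposition}\label{prop:GH}
For every base vertex $p$, if $\Gamma$ is a geodesic from $a$ to $b$ and $Q$ is a walk from $b$ to $a$, then $w(\Gamma)\le3w(Q)$.
\end{proposition}

\begin{proof}
Put $g(v)=d(a,v)$, and define the \emph{cost} of a walk $W=(v_0,\ldots,v_n)$ by
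\[
\Phi(W)=\sum_{i=0}^{n-1}w(v_i)\,\bigl[\,1-2\bigl(g(v_{i+1})-g(v_i)\bigr)\bigr].
\]
The bracket always lies between $-1$ and $3$, and it equals $-1$ at every step of $\Gamma$. So the loop formed by $\Gamma$ and $Q$ costs at most $3w(Q)-w(\Gamma)$, and it suffices to show that no loop has negative cost.

Suppose that $c$ is a shortest loop of negative cost. Then $\ell(c)>0$. Take $P,P',u$ from Lemma~\ref{lem:shortcut}, and let $x$ and $y$ be the first and last vertices of $P$ and $P'$. For $W\in\{P,P'\}$, replace each $w(v_i)$ in $\Phi(W)$ by $w(u)$. By \eqref{eq:slow} each term changes by at most $w(u)/M$, and the new sum telescopes to $w(u)\bigl[\ell(W)-2(g(y)-g(x))\bigr]$. The term $g(y)-g(x)$ is the same for both walks, so
\begin{align*}
\frac{\Phi(P)-\Phi(P')}{w(u)}
&\ge\Bigl(1-\frac1M\Bigr)\ell(P)-\Bigl(1+\frac1M\Bigr)\ell(P')\\
&\ge\frac{\ell(P)}{s}\Bigl(s-s'-\frac{s+s'}{M}\Bigr)\ge0.
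\end{align*}
Thus replacing $P$ by $P'$ in $c$ gives a shorter loop of negative cost, a contradiction.
\end{proof}

The weight of a geodesic is estimated by the geometric series $\Sigma=\sum_{j\in\mathbb Z}q^{|j|}=\frac{1+q}{1-q}$.

\begin{lemma}\label{lem:weight}
Let $\Gamma=(v_0,\ldots,v_n)$ be a geodesic and $k$ a positive integer.
\begin{enumerate}
\item[(i)] If $p=v_t$ with $k\le t\le n-k$, then $w(\Gamma)\ge(1-q^k)\Sigma$.
\item[(ii)] If $(v_0|v_n)_p\ge k$, then $w(\Gamma)\le q^k\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $d(p,v_i)=|i-t|$, so $w(\Gamma)\ge\sum_{j=-k}^{k-1}q^{|j|}=(1-q^k)\Sigma$. In (ii), put $t=d(p,v_0)-k$. Then $d(p,v_n)\ge k+n-t$ by hypothesis, and therefore
\[
d(p,v_i)\ge\max\{d(p,v_0)-i,\ d(p,v_n)-(n-i)\}\ge k+|i-t|.
\]
Summing $q^{k+|i-t|}$ over all integers $i$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=8s'M$, so that $\delta=2k$. Suppose that there are vertices $a,b,x,y$ with
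\begin{equation}\label{eq:fail}
d(a,x)+d(b,y)>\max\{d(a,b)+d(x,y),\ d(a,y)+d(b,x)\}+4k.
\end{equation}
Let $\alpha=(b|y)_a$ and $\beta=(b|x)_a$. These are multiples of $\frac12$ in $[0,d(a,b)]$, and $\beta-\alpha>2k$ by \eqref{eq:fail}. Hence there is an integer $t$ with $\alpha+k\le t\le\beta-k$. In particular, $k\le t\le d(a,b)-k$.

Let $\Gamma$ be a geodesic from $a$ to $b$, and choose as base vertex $p$ the vertex of $\Gamma$ at distance $t$ from $a$. By the triangle inequality, $d(p,x)\ge d(a,x)-t$ and $d(p,y)\ge d(b,y)-d(a,b)+t$. Together with $d(p,a)=t$ and $d(p,b)=d(a,b)-t$, this gives
\begin{align*}
(b|x)_p&\ge\beta-t\ge k,\\
(y|a)_p&\ge t-\alpha\ge k,\\
(x|y)_p&\ge\tfrac12\bigl(d(a,x)+d(b,y)-d(a,b)-d(x,y)\bigr)>2k.
\end{align*}
Let $Q$ be the concatenation of geodesics from $b$ to $x$, from $x$ to $y$, and from $y$ to $a$. Apply Lemma~\ref{lem:weight}(i) to $\Gamma$ and Lemma~\ref{lem:weight}(ii) to the three parts of $Q$. Proposition~\ref{prop:GH} then yields
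\[
(1-q^k)\Sigma\le w(\Gamma)\le3w(Q)\le9q^k\Sigma,
\]
that is, $q^{-k}\le10$. But $M\ge2$, so $(1+\frac1{3M})^{M/2}\ge\frac76$ by Bernoulli's inequality, and
\[
q^{-k}=\Bigl(1+\frac1{3M}\Bigr)^{8M}\ge\Bigl(\frac76\Bigr)^{16}>10.
\]
This contradiction shows that $G$ is $\delta$-hyperbolic. The upper bound on $\delta$ follows from $M\le\frac{s+s'}{s-s'}+1=\frac{2s}{s-s'}$.
\end{proof}

Theorems~\ref{thm:game} and \ref{thm:main} have the following immediate consequence for the game. In \cite{CCPP}, its first assertion is proved with $64s^2$, and a linear bound as in the second assertion is proved under the assumption of $(s,s')^*$-dismantlability.

\begin{corollary}\label{cor:game}
If a cop of speed $s'$ wins against a robber of speed $s>s'$ on a finite graph $G$, then $G$ is $32s^2$-hyperbolic. If moreover $s-s'\ge\varepsilon s$ for some $\varepsilon>0$, then $G$ is $(32s'/\varepsilon)$-hyperbolic.
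\end{corollary}

\end{document}
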